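\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage[top=3.5cm,bottom=3.5cm,left=3.5cm,right=3.5cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\hK}{\hat K}

\begin{document}

\title{Short proofs of equivariance for bundle gerbes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Murray, Roberts, Stevenson and Vozzo proved that the bundle gerbe underlying a string structure is equivariant for the String 2-group. We give a direct proof which needs no coherence theorem. The equivariant structure is the data of the string structure itself, with its section multiplied by a tautological one. We also replace their calculation of the equivariant class of the basic bundle gerbe on a unitary group by an integration by parts.
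\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Bundle gerbes \cite{Mur} are geometric representatives of degree three integral cohomology classes. In the study of sigma models and of string structures one needs to know when a symmetry of a manifold lifts to a bundle gerbe on it. Murray, Roberts, Stevenson and Vozzo \cite{MRSV} express such a lift as a \emph{simplicial extension} of the bundle gerbe over the nerve of the action, a notion which applies to 2-groups as well as to groups. Their main result \cite[Theorem 6.10]{MRSV} is that a string structure on a principal bundle gives a simplicial extension for the action of the String 2-group. We give a simpler proof of this in Theorem \ref{th:string}. We also give a simpler proof of their other theorem \cite[Theorem 5.2]{MRSV}, on the basic bundle gerbe of $U(n)$. None of the lemmas or propositions of \cite{MRSV} is used.

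\subsection{String structures}

Following Waldorf \cite{Wal}, a string structure is a trivialisation of the Chern--Simons bundle 2-gerbe of \cite{CJMSW}. It consists of a bundle gerbe $\cH$, a line bundle $L$ and a section $\theta$ with $\delta(\theta)=a$, where $a$ is the associator of the 2-gerbe. The proof in \cite{MRSV} pulls the 2-gerbe back to the nerve, trivialises the pulled-back bundle gerbe, composes this trivialisation with a stable isomorphism, and identifies two trivialisations one degree higher. An equation between sections remains, and it is settled by a coherence theorem for bundles built from a crossed module. These steps rest on Lemmas 6.4 and 6.7--6.9 of that paper.

Two observations make them unnecessary. First, $L$ already lives on the space where a simplicial extension needs its line bundle, so no trivialisation has to be built or composed. Second, the equation defining the 3-simplices of the nerve is also the equation defining $a$. The 2-simplices therefore carry a tautological section $\kappa$ with $\delta(\kappa)=a^*$, and $(L,\theta\otimes\kappa)$ is the required extension.

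The extension is the one found in \cite{MRSV} (Remark \ref{rem:same}), and the use of a tautological section goes back to Lemma 6.8 there. What is new is the direct construction and its verification. In related work, Nikolaus and Waldorf \cite{NW} use descent theory to identify trivialisations of the Chern--Simons 2-gerbe with lifts of the structure group to the String 2-group, and Waldorf \cite{Wal2} extends this to connections. Roberts and Vozzo \cite{RV} give a rigid model of the same 2-gerbe, with its own notion of trivialisation. We do not use these results.

\subsection{The unitary group}

Murray and Stevenson \cite{MS} wrote a curving for the basic bundle gerbe on $U(n)$ as a contour integral. Its behaviour under conjugation is found in \cite[Appendix B]{MRSV} by pulling back along the Weyl map and summing over pairs of spectral projections. We stay under the integral sign, where the relevant integrand turns out to be a derivative in the spectral parameter. The answer is then a single residue, at the origin. The same argument gives the 3-curvature, and it corrects a sign in \cite[Theorem 5.2]{MRSV} (Remark \ref{rem:sign}). For curvings obtained instead from the Poincar\'e lemma see \cite{Gaw,Mei}; the second of these treats equivariance in the Cartan model.

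\subsection{Summary}

Section \ref{S:background} fixes the definitions. Section \ref{S:string} proves the main theorem. Section \ref{S:basic}, which is independent of it, treats the unitary group. Appendix \ref{app} checks the 2-gerbe axioms for the model in Section \ref{S:string}. The proof of the main theorem does not use this check, which shows that the coherence theorem is not needed for the set-up either.

\section{Background on bundle gerbes and simplicial extensions}\label{S:background}

\subsection{Bundle gerbes}

Manifolds may be Fr\'echet manifolds, and we do not distinguish between hermitian line bundles and their $U(1)$-bundles. An element $r$ of a $U(1)$-bundle $R$ has a dual $r^*\in R^*$, with $r\otimes r^*=1$. If $X_\bullet$ is a semi-simplicial manifold and $R\to X_n$ is a $U(1)$-bundle, put
\[
\delta(R)=d_0^{-1}(R)\otimes d_1^{-1}(R)^*\otimes d_2^{-1}(R)\otimes\cdots\longrightarrow X_{n+1},
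\]
and define $\delta$ on sections by the same formula. The operation $\delta$ commutes with tensor products, with duals, and with pullback along maps that respect the faces. The factors of $\delta^2(R)$ cancel in pairs, which gives it a canonical section $1$.

A \emph{bundle gerbe} $(Q,Z)$ over $X$ is a surjective submersion $Z\to X$ and a $U(1)$-bundle $Q\to Z^{[2]}=Z\times_XZ$ with an associative product $Q_{(z,z')}\otimes Q_{(z',z'')}\to Q_{(z,z'')}$. A \emph{trivialisation} is a $U(1)$-bundle $T\to Z$ with an associative action
\[
T_z\otimes Q_{(z,z')}\longrightarrow T_{z'} .
\]
If $Q$ is the trivial bundle with the trivial product, the action of $1\in Q_{(z,z')}$ is a descent isomorphism $T_z\to T_{z'}$. A section of $T$ preserved by these isomorphisms is called \emph{invariant}. It is the same thing as a section of the descended bundle on $X$.

\subsection{Simplicial extensions}

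Let $Z_\bullet\to X_\bullet$ be a semi-simplicial map which is a surjective submersion in each degree. A bundle gerbe $(Q,Z_n)$ over $X_n$ gives a bundle gerbe $(\delta(Q),Z_{n+1})$ over $X_{n+1}$. If $T$ trivialises the first then $\delta(T)$ trivialises the second, the action being taken factor by factor. The bundle gerbe $\delta^2(Q)$ is canonically the trivial bundle with the trivial product.

\begin{definition}[{\cite[Definition 3.2]{MRSV}}]\label{D:ext}
Let $X_\bullet$ be a simplicial manifold and $(Q,Z)$ a bundle gerbe over $X_0$. A \emph{simplicial extension} of $(Q,Z)$ over $X_\bullet$ consists of
\begin{enumerate}
\item a simplicial surjective submersion $Z_\bullet\to X_\bullet$ with $Z_0=Z$;
\item a trivialisation $T\to Z_1$ of $(\delta(Q),Z_1)$;
\item an invariant section $s$ of $\delta(T)\to Z_2$ with $\delta(s)=1$.
\end{enumerate}
\end{definition}

In \cite{MRSV} the section $s$ is regarded as a section of the descended bundle $A_T\to X_2$. The canonical section of $\delta(A_T)$ is by definition the one that pulls back to $1\in\delta^2(T)$, so the two formulations agree.

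\section{String structures and their simplicial extensions}\label{S:string}

The first two subsections recall the objects in the statement of the theorem. We label paths by the edges of a simplex, so that every face map simply omits an index.

\subsection{The String 2-group and the nerve of its action}

Let $G$ be a compact, simple, simply connected Lie group. Let $PG$ be the group of smooth paths $\gamma\colon[0,1]\to G$ starting at $1$, and $\Omega G$ the subgroup of loops. Write $\hK$ for the central extension $\widehat{\Omega G}$, write $t\colon\hK\to\Omega G\subset PG$ for the projection, and write $\hK_\lambda$ for the fibre over a loop $\lambda$. By \cite{BCSS}, $PG$ acts smoothly on the right of $\hK$ by automorphisms $k\mapsto k^\gamma$ which fix the central $U(1)$ and satisfy
\begin{equation}\label{E:xm}
t(k^\gamma)=\gamma^{-1}t(k)\gamma,\qquad k^{t(u)}=u^{-1}ku .
\end{equation}
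This crossed module $\cK$ is the String 2-group. It acts on a principal $G$-bundle $P\to N$ by $p\cdot\gamma=p\gamma(1)$.

Let $Y_n$ be the manifold of families consisting of points $p_0,\dots,p_n\in P$ and paths $\gamma_{ij}\in PG$, for $i<j$, with $p_j=p_i\gamma_{ij}(1)$. Forgetting the paths gives a semi-simplicial surjective submersion $Y_\bullet\to P^{[\bullet+1]}$, with $Y_0=P$ and $Y_1=P\times PG$. Each triangle $i<j<l$ determines a loop
\[
\lambda_{ijl}=(\gamma_{ij}\gamma_{jl})^{-1}\gamma_{il}\in\Omega G .
\]
We call a family of lifts $k_{ijl}\in\hK_{\lambda_{ijl}}$ \emph{coherent} if
\begin{equation}\label{E:tetra}
k_{jlm}\,k_{ijm}=k_{ijl}^{\gamma_{lm}}\,k_{ilm}\qquad\text{for all }i<j<l<m .
\end{equation}
For arbitrary lifts, both sides lie over the loop $(\gamma_{ij}\gamma_{jl}\gamma_{lm})^{-1}\gamma_{im}$.

The \emph{nerve of the action 2-groupoid} \cite{Dus} is the simplicial manifold $X_\bullet=E\cK(P)_\bullet$ whose $n$-simplices are the points of $Y_n$ together with coherent lifts. A degeneracy repeats an index and inserts identity elements. In particular $X_0=P$ and $X_1=Y_1$. The coordinates on $X_3$ in \cite[Table 1]{MRSV} are $(p_0,\gamma_{01},\gamma_{12},\gamma_{23},k_{012},k_{023},k_{123})$, and the formula for $d_2$ there is \eqref{E:tetra} solved for $k_{013}$.

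\subsection{The Chern--Simons bundle 2-gerbe and its trivialisations}\label{SS:CS}

A bundle 2-gerbe \cite{Ste} has a bundle gerbe, a product and an associator. For the Chern--Simons bundle 2-gerbe of $P$, in the model of \cite[Section 6.3]{MRSV}, they are as follows.

The bundle gerbe is $(E,Y_1)$ over $P^{[2]}$. Its fibre at $((p,\gamma),(p,\gamma\lambda))$ is $\hK_\lambda$, and its product is that of $\hK$.

The product of the 2-gerbe is the trivialisation $M\to Y_2$ of $\delta(E)$ with fibre $\hK^*_{\lambda_{012}}$. For $u_{ij}\in\hK$, the element $u_{12}\otimes u_{02}^*\otimes u_{01}$ of $\delta(E)$ replaces each $\gamma_{ij}$ by $\gamma_{ij}t(u_{ij})$, and it sends $k^*\in M$ to $(k')^*$, where
\begin{equation}\label{E:Maction}
k'=(u_{01}^{\gamma_{12}}u_{12})^{-1}\,k\,u_{02}.
\end{equation}

The associator is the section of $\delta(M)\to Y_3$ given by
\begin{equation}\label{E:a}
a=k_{123}^*\otimes k_{023}\otimes k_{013}^*\otimes k_{012}\qquad\text{for any coherent lifts.}
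\end{equation}
Such lifts exist, smoothly on small open sets: choose three of them and solve \eqref{E:tetra} for the fourth. Two choices differ by scalars with $c_{123}c_{013}=c_{012}c_{023}$, so they give the same $a$.

\begin{remark}
In \cite{MRSV} the associator is presented as a chain of isomorphisms which split products, remove the action of $PG$, turn inverses into duals and contract. Choose lifts $v_1,v_2,v_3$ of the loops $\lambda_{012}$, $\lambda_{123}\lambda_{013}$, $\lambda_{123}$, called $\omega_1,\omega_2,\omega_3$ there. The chain sends
\[
v_3^*\otimes\big((v_1^{\gamma_{23}})^{-1}v_2\big)\otimes(v_3^{-1}v_2)^*\otimes v_1
\]
to $1$. These four lifts are coherent, both sides of \eqref{E:tetra} being $v_2$, so that section is \eqref{E:a}.
\end{remark}

Now let $\cH=(Q,Z)$ be a bundle gerbe over $P$, and put
\[
W_n=Y_n\times_{P^{n+1}}Z^{n+1}.
\]
A point of $W_n$ is a point of $Y_n$ with a choice of $z_i\in Z$ over each $p_i$. We pull $E$, $M$ and $a$ back along $W_\bullet\to Y_\bullet$ without changing their names.

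\begin{definition}[{\cite[Definition 6.6]{MRSV}}]\label{D:triv}
A \emph{trivialisation} $(\cH,L,\theta)$ of the Chern--Simons bundle 2-gerbe, or \emph{string structure}, consists of
\begin{enumerate}
\item a bundle gerbe $\cH=(Q,Z)$ over $P$;
\item a stable isomorphism from $(E,Y_1)$ to $\delta(\cH)$, that is, a trivialisation $L\to W_1$ of the bundle gerbe $(E^*\otimes\delta(Q),W_1)$ over $P^{[2]}$;
\item an invariant section $\theta$ of $M\otimes\delta(L)\to W_2$ such that $\delta(\theta)=a\otimes1$ in $\delta(M)\otimes\delta^2(L)$.
\end{enumerate}
\end{definition}

Invariance makes sense in (3) because $M\otimes\delta(L)$ trivialises $\delta(E)\otimes\delta(E)^*\otimes\delta^2(Q)$. Explicitly, take two points of $W_2$ over the same point of $P^{[3]}$. Choose $u_{ij}\in\hK$ with $\gamma'_{ij}=\gamma_{ij}t(u_{ij})$ and choose $b_i\in Q_{(z_i,z_i')}$. The descent isomorphism acts on $M$ by \eqref{E:Maction}, and on the copy of $L$ belonging to the edge $ij$ by $u_{ij}^*\otimes b_j\otimes b_i^*$.

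\subsection{The simplicial extension}

Put
\[
Z_n=X_n\times_{P^{n+1}}Z^{n+1}.
\]
Then $Z_\bullet\to X_\bullet$ is a simplicial surjective submersion, being the pullback of $Z^{\bullet+1}\to P^{\bullet+1}$ along the vertex map. Forgetting the lifts gives a map $q\colon Z_\bullet\to W_\bullet$ which respects the faces and is the identity in degrees $0$ and $1$. A point of $Z_2$ includes an element $k_{012}\in\hK_{\lambda_{012}}$, so $q^{-1}(M^*)$ has the tautological section
\[
\kappa=k_{012}.
\]

\begin{theorem}\label{th:string}
Let $(\cH,L,\theta)$ be a trivialisation of the Chern--Simons bundle 2-gerbe of a principal $G$-bundle $P$. Then
\[
T=L,\qquad s=q^{-1}(\theta)\otimes\kappa
\]
define a simplicial extension $(Z_\bullet,T,s)$ of $\cH$ over the nerve $E\cK(P)_\bullet$ of the action of the String 2-group on $P$.
\end{theorem}

\begin{proof}
Two points of $Z_n$ over the same point of $X_n$ have the same paths and the same lifts. They differ only in the $z_i$.

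For $n=1$ this says that $E$ restricts on $Z_1\times_{X_1}Z_1$ to the constant group $\hK_1=U(1)$. So $E^*\otimes\delta(Q)$ restricts to $\delta(Q)$, and $T=L$ is a trivialisation of $(\delta(Q),Z_1)$.

Contracting $M$ with $M^*$ makes $s$ a section of $q^{-1}(\delta(L))=\delta(T)$. Between two points of $Z_2$ over the same point of $X_2$, we may compute the descent isomorphism of $M\otimes\delta(L)$ with all $u_{ij}=1$. It is then the identity of $M$ tensored with the descent isomorphism of $\delta(T)$. It preserves $\theta$, and $\kappa$ has the same value at both points. Hence $s$ is invariant.

Finally, the lifts in a point of $Z_3$ are coherent, so \eqref{E:a} gives
\[
\delta(\kappa)=k_{123}\otimes k_{023}^*\otimes k_{013}\otimes k_{012}^*=q^{-1}(a)^* .
\]
Therefore $\delta(s)=q^{-1}(\delta(\theta))\otimes\delta(\kappa)=q^{-1}(a)\otimes1\otimes q^{-1}(a)^*=1$.
\end{proof}

\begin{remark}\label{rem:same}
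This is the extension of \cite[Theorem 6.10]{MRSV}, with an auxiliary path removed. The line bundle $\tau\otimes e_1^{-1}(L)$ used there depends on a second path $\gamma'$ with the same endpoint as $\gamma$, and its fibre is $E_{(\gamma,\gamma')}\otimes L_{(z_0,\gamma',z_1)}$. The action on $L$ identifies this with $L_{(z_0,\gamma,z_1)}$. Their section is the pullback of $\theta$ under an isomorphism $e_2^{-1}(M)\simeq\delta(\tau)$. Where $\gamma'_{ij}=\gamma_{ij}$, the bundle $\tau$ is trivial and this isomorphism is contraction with $\kappa$. An invariant section is determined by its restriction to that locus, so their section corresponds to $s$.
\end{remark}

\section{The basic bundle gerbe on a unitary group}\label{S:basic}

In this section $G=U(n)$, and the notation is independent of Section \ref{S:string}. We recall the construction of \cite{MS}, with the ordering convention used there. Order $S^1\setminus\{1\}$ by the argument in $(0,2\pi)$. Let $\pi\colon Y\to G$ be the space of pairs $(z,g)$ such that $z\in S^1\setminus\{1\}$ is not an eigenvalue of $g$. For $z_1\geq z_2$, let $\Pi$ be the spectral projection of $g$ for the arc between $z_1$ and $z_2$ that avoids $1$. The fibre of the basic bundle gerbe at $(z_1,z_2,g)$ is the top exterior power of the image of $\Pi$, and the fibre at $(z_2,z_1,g)$ is its dual. The product is the wedge product, and projecting the trivial connection on $\CC^n$ induces a bundle gerbe connection $\nabla$.

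Let $\log_z$ be the logarithm with $\log_z1=0$, cut along the closed ray from $0$ through $z$. Let $C$ be an anticlockwise contour which avoids this ray and encloses the spectrum of $g$. For a differential form $S$ depending on a complex parameter $\xi$, put
\[
J(S)=\frac1{8\pi^2}\oint_C\log_z\xi\;S(\xi)\,d\xi .
\]
Write $A=\xi-g$, $R=A^{-1}$ and $F=\tr(R\,dg\,R^2dg)$. By \cite[Theorem 5.1(a)]{MS}, the 2-form $f=J(F)$ on $Y$ is a curving for $\nabla$. As in \cite{MRSV}, these data are the starting point.

The group acts on $Y$ by $(z,g)h=(z,h^{-1}gh)$, and on eigenvectors by $v\mapsto h^{-1}v$. This respects wedge products, so it is a strong action on the bundle gerbe. Let $\delta$ be the coboundary for the nerve of the action, so that $d_0(y,h)=yh$ and $d_1(y,h)=y$. Let $\delta_Y$ be the coboundary for $Y^{[\bullet+1]}$. Put
\[
\vartheta=g^{-1}dg,\qquad\varphi=dh\,h^{-1},\qquad\hat\varphi=g^{-1}\varphi g,\qquad\beta=-2J(\tr(R\varphi)).
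\]

Locally on $Y$ we may keep both $C$ and the values of $\log_z$ on $C$ fixed, so $J$ commutes with $d$. It also commutes with $\delta$, because the action preserves $z$ and the spectrum. We need one more property of $J$, in which $\partial$ denotes $\partial/\partial\xi$.

\begin{lemma}\label{L:parts}
If $S$ is rational in $\xi$, has poles only in the spectrum of $g$, and tends to $0$ as $\xi\to\infty$, then $J(\partial S)=\frac{i}{4\pi}S(0)$.
\end{lemma}

\begin{proof}
Integration by parts gives $J(\partial S)=-\frac1{8\pi^2}\oint_CS(\xi)\,d\xi/\xi$. The integrand is $O(\xi^{-2})$ at infinity, and its only possible pole outside $C$ is at $0$. So the integral equals $-2\pi i\,S(0)$.
\end{proof}

\begin{theorem}\label{th:basic}
Let
\[
\nu=-\frac1{24\pi^2}\tr(\vartheta^3),\qquad
\omega=\frac i{4\pi}\big(\tr(\varphi\hat\varphi)+\tr(\vartheta\varphi)+\tr(\vartheta\hat\varphi)\big).
\]
Then $(\nabla,f,\beta)$ is an equivariant connection and curving with equivariant 3-curvature $(2\pi i\,\nu,\omega,0,0)$. That is, identifying the two pullbacks of the line bundle by the action, we have
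\[
d_0^*\nabla-d_1^*\nabla=\delta_Y(\beta),\qquad\delta(\beta)=0,\qquad\delta(f)-d\beta=\pi^*\omega,\qquad df=2\pi i\,\pi^*\nu .
\]
In particular the real equivariant class is $[\nu,\omega/2\pi i,0,0]\in H^3_G(G,\RR)$.
\end{theorem}

\begin{proof}
Cauchy's formula gives $\beta=\frac1{2\pi i}\tr(\log_z(g)\varphi)$. For $z_1\geq z_2$ we have $\log_{z_1}g-\log_{z_2}g=2\pi i\,\Pi$, so $\delta_Y(\beta)=\beta(z_2)-\beta(z_1)=-\tr(\Pi\varphi)$. If the columns of $v$ are a local orthonormal frame for the image of $\Pi$, the connection form of $\nabla$ is $\tr(v^*dv)$. Replacing $v$ by $h^{-1}v$ adds $-\tr(v^*\varphi v)=-\tr(\Pi\varphi)$ to it. This proves the first equation for $z_1\geq z_2$, and both sides change sign when $z_1$ and $z_2$ are exchanged.

The second equation holds because $d(hk)(hk)^{-1}=dh\,h^{-1}+h(dk\,k^{-1})h^{-1}$, which gives $\delta(\tr(R\varphi))=0$.

For the third we use $dR=R\,dg\,R$, $\partial R=-R^2$ and $d\varphi=\varphi^2$. Up to conjugation by $h$, pulling back by $d_0$ leaves $R$ unchanged and replaces $dg$ by $dg+B$, where $B=\varphi A-A\varphi$. Hence
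\[
\delta(F)=\tr\big(dg\,(R^2BR-RBR^2)\big)+\tr(RBR^2B).
\]
Substitute $R^2BR=R^2\varphi-R\varphi R$ and $RBR^2=R\varphi R-\varphi R^2$, and use $\tr(\varphi R\varphi)=-\tr(R\varphi^2)$. The two terms become
\begin{align*}
\tr\big(dg\,(R^2BR-RBR^2)\big)&=-\partial\tr\big(dg\,(R\varphi+\varphi R)\big)-2\tr(dR\,\varphi),\\
\tr(RBR^2B)&=2\tr(\varphi R\varphi)-\tr(R\varphi^2)-\tr(\varphi R^2\varphi A)\\
&=\partial\tr(\varphi R\varphi A)-2\tr(R\varphi^2).
\end{align*}
Adding them gives
\begin{equation}\label{E:key}
\delta(F)+2\,d\tr(R\varphi)=\partial S,\qquad S=\tr(\varphi R\varphi A)-\tr\big(dg\,(R\varphi+\varphi R)\big).
\end{equation}
As $\xi\to\infty$, the form $S$ tends to $\tr(\varphi^2)=0$. So we may apply $J$ and Lemma \ref{L:parts} to obtain $\delta(f)-d\beta=\frac i{4\pi}S(0)$. At $\xi=0$ we have $A=-g$ and $R=-g^{-1}$, so this is $\pi^*\omega$.

For the last equation put $V=R\,dg$. Then $F=-\tr(RV^2)$, $dR=VR$, $dV=V^2$ and $\partial V=-RV$. Hence
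\begin{equation}\label{E:key2}
dF=-\tr(RV^3)=\tfrac13\,\partial\tr(V^3).
\end{equation}
Since $V(0)=-\vartheta$, Lemma \ref{L:parts} gives $df=-\frac i{12\pi}\tr(\vartheta^3)=2\pi i\,\pi^*\nu$.
\end{proof}

\begin{remark}
The identities \eqref{E:key} and \eqref{E:key2} have a classical origin. On $GL(n,\CC)$ the form $\nu$ is closed, and the Polyakov--Wiegmann formula \cite{PW} gives $2\pi i\,\delta(\nu)=d\omega$. Up to conventions, $\omega$ is the 2-form on the double in \cite{AMM}. Our identities are the $d\xi$-components of these two statements, pulled back along the equivariant map $(\xi,g)\mapsto\xi-g$.
\end{remark}

\begin{remark}\label{rem:sign}
The statement of \cite[Theorem 5.2]{MRSV} differs from ours in two details. It divides the 3-form by $2\pi i$ but not the 2-form. Also, the first term of $\omega$ is printed as $\tr(\hat\varphi\varphi)$, which is $-\tr(\varphi\hat\varphi)$. This sign enters in Appendix B of that paper, where $\tr(g\varphi g^{-1}\varphi)$ is equated with $-\tr(\varphi\hat\varphi)$. Since $g$ is a 0-form, it equals $+\tr(\varphi\hat\varphi)$. With that step corrected, the calculation there agrees with ours.
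\end{remark}

\appendix

\section{The axioms for the Chern--Simons bundle 2-gerbe}\label{app}

The data of Section \ref{SS:CS} form a bundle 2-gerbe provided that \eqref{E:Maction} is an associative action, that $a$ is invariant, and that $\delta(a)=1$. Given paths $\gamma_{ij}$, lifts $k_{ijl}$ and elements $u_{ij}\in\hK$, define new paths and lifts as in \eqref{E:Maction}, by
\[
\gamma'_{ij}=\gamma_{ij}t(u_{ij}),\qquad u_{ij}^{\gamma_{jl}}u_{jl}\,k'_{ijl}=k_{ijl}\,u_{il}.
\]
We shall use $u\,x^{\gamma t(u)}=x^\gamma u$ for $u,x\in\hK$, which follows from \eqref{E:xm}.

Acting by $(u_{ij})$ and then by $(v_{ij})$ is the same as acting by $(u_{ij}v_{ij})$, because
\[
u_{01}^{\gamma_{12}}u_{12}\,v_{01}^{\gamma'_{12}}v_{12}=(u_{01}v_{01})^{\gamma_{12}}u_{12}v_{12}.
\]
This is associativity. Next put $w=u_{01}^{\gamma_{12}\gamma_{23}}u_{12}^{\gamma_{23}}u_{23}$. Then
\begin{align*}
w\,k'_{123}k'_{013}&=u_{01}^{\gamma_{12}\gamma_{23}}k_{123}u_{13}k'_{013}=k_{123}\,u_{01}^{\gamma_{13}}u_{13}k'_{013}=k_{123}k_{013}\,u_{03},\\
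w\,(k'_{012})^{\gamma'_{23}}k'_{023}&=(u_{01}^{\gamma_{12}}u_{12}k'_{012})^{\gamma_{23}}u_{23}k'_{023}=(k_{012}u_{02})^{\gamma_{23}}u_{23}k'_{023}=k_{012}^{\gamma_{23}}k_{023}\,u_{03}.
\end{align*}
So the action preserves coherence, and $a$ is invariant by \eqref{E:a}.

Finally, every point of $Y_4$ is obtained by this action from the point with paths $\gamma_{i,i+1}\cdots\gamma_{j-1,j}$, where the lifts $k_{ijl}=1$ are coherent. Every point of $Y_4$ therefore has coherent lifts. If we use them in \eqref{E:a} on all five faces, each lift occurs in $\delta(a)$ once together with its dual. Hence $\delta(a)=1$.

\end{document}
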